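\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{algorithm}[theorem]{Algorithm}

\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\Cl{\operatorname{Cl}}
\def\bangle#1{\langle #1\rangle}

\title{Cox rings of rational surfaces up to Picard number nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14J26, 14Q10, 13F65}

\begin{document}

\begin{abstract}
We determine minimal generators and minimal relations for the Cox rings of the smooth rational surfaces of Picard number at most nine, the largest range in which all these rings are finitely generated. Apart from the known case of del Pezzo surfaces of degree one and two, they come from the Hilbert bases and the Markov bases of affine monoids that are read off from the negative curves. The same holds in any Picard number if the anticanonical class is big and moves in a pencil. As applications, we treat blow ups of Hirzebruch surfaces uniformly in their parameter and give the equations for the weak del Pezzo surface of type $A_8$.
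\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective rational surface over an algebraically closed field $\KK$ of characteristic zero. The sections of all line bundles on $X$ form its {\em Cox ring}
$$
R \ = \ \bigoplus_{D\in\Cl(X)} H^0(X,\OO_X(D)).
$$
Hausen, Keicher and Laface~\cite[Theorem~6.1]{HKL} showed that $R$ is finitely generated for Picard number $\varrho(X)\le 6$ and computed generators and relations, one family at a time, for the surfaces without torus action. Finite generation holds whenever the anticanonical class $-K$ is big, by Testa, V\'arilly-Alvarado and Velasco~\cite{TVV2}. So it holds for $\varrho(X)\le 9$, whereas it fails for the plane blown up at nine very general points.

Less is known about presentations. For del Pezzo surfaces, the generators are due to Batyrev/Popov~\cite{BP} and the relations are quadratic~\cite{LV,TVV1}. Surfaces with a torus action are covered by~\cite{HS}, and various weak del Pezzo and elliptic surfaces by~\cite{De,AGL}. For nef $-K$, Artebani/P\'erez Garbayo~\cite{AP} confine the degrees of the generators to a finite list. Keel/White~\cite{KW} construct a theta function basis of $R$ in the presence of an anticanonical cycle with affine complement.

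Here we give a minimal presentation of $R$ in the whole range $\varrho(X)\le 9$, for arbitrary and possibly infinitely near points. More generally, we treat all $X$ with $-K$ big and $h^0(-K)\ge 2$. The main result is Theorem~\ref{thm:main} in Section~\ref{sec:monoids}. To a negative curve $C$ we attach the monoid $M_C\subseteq \Cl(X)$ generated by the nef classes and the negative curves orthogonal to $C$. Unless $X$ is a del Pezzo surface of degree at most two, $R$ has one generator for each negative curve and each further member of the Hilbert basis of some $M_C$. Its minimal relations are lifts of the minimal binomial relations of the $M_C$. Thus the answer is a uniform rule rather than a table. The degrees and numbers of generators and relations depend only on the classes of the negative curves, and the coefficients are found by linear algebra. Example~\ref{ex:ten} shows that the rule fails in Picard number ten, even if $-K$ is big.

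The substance of the proof is that no generator and no relation has an ample degree. Section~\ref{sec:long} shows this when some anticanonical divisor has enough components. We borrow the idea of capturing curves one after another from~\cite{LV,TVV1}; the vanishing statements come from numerical connectedness inside the anticanonical divisor. Section~\ref{sec:conic} treats the surfaces on which an anticanonical divisor contains a fiber of a conic bundle, among them all those with $-K$ not nef. The weak del Pezzo surfaces of degree one remain and are settled in Section~\ref{sec:degone}.

In Section~\ref{sec:hirz} we turn to blow ups of the Hirzebruch surfaces $\FF_a$. By Theorem~\ref{thm:hirz}, for $a\ge\varrho(X)-2$ a single monoid suffices, and it does not depend on $a$. Consequently, the numbers of generators and relations are bounded for $\varrho(X)\le 9$; we do not determine the best bounds. Examples~\ref{ex:A8} and~\ref{ex:segre} supply two presentations left open in~\cite{HKL}: that of the resolved $A_8$-surface, and that of the family~(xiv) for $a>15$.

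\tableofcontents

\section{Negative curves and their monoids}
\label{sec:monoids}

Surfaces are smooth, projective and rational. Those of Picard number at most two are toric, and we leave them aside. Curves are integral, and a curve $C$ is {\em negative\/} if $C^2<0$. We use the same letter for a divisor and its class, set $\delta(G):=-K\cdot G$, and write $x_A\in R_A$ for a section with zero divisor $A$. The ring $R$ is factorial, and its homogeneous primes are the sections $x_C$ of curves. A {\em conic bundle\/} is a morphism $X\to\PP_1$ with general fiber $\PP_1$.

\begin{setting}
\label{set:main}
The surface $X$ has $\varrho(X)\ge 3$, the class $-K$ is big, and $h^0(-K)\ge 2$. By Riemann--Roch, the last two conditions hold whenever $\varrho(X)\le 9$. For a negative curve $C$, let $M_C\subseteq\Cl(X)$ be the monoid generated by the negative curves disjoint from $C$ and the nef classes orthogonal to $C$. Let $\mathcal B_C$ be its Hilbert basis, i.e.~the set of its indecomposable elements, and put
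$$
\mathcal B \ := \ \{\text{negative curves}\}\ \cup\ \bigcup_C \mathcal B_C .
$$
Introduce a variable $T_w$ of degree $w$ for each $w\in\mathcal B$. For $D\in M_C$, let $\mathcal G(D,C)$ be the graph whose vertices are the monomials of degree $D$ in the $T_w$ with $w\in\mathcal B_C$, two of them being joined if they have a common variable.
\end{setting}

The graph $\mathcal G(D,C)$ is disconnected precisely for the finitely many degrees $D$ of a minimal {\em Markov basis\/} of $M_C$, that is, of a minimal binomial generating system of its toric ideal; see~\cite{St} for background.

\begin{theorem}
\label{thm:main}
Let $X$ be as in Setting~\ref{set:main} and not a del Pezzo surface of degree one or two. Choose a general section $f_w\in R_w$ for each $w\in\mathcal B$.
\begin{enumerate}
\item[(i)] The $f_w$ form a minimal system of generators of $R$.
\item[(ii)] For each $D\in\bigcup_C M_C$, fix one $C$ with $D\in M_C$ and monomials $m_0,\ldots,m_c$ representing the connected components of $\mathcal G(D,C)$. Then the $f_w$ satisfy relations
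$$
g_{D,i} \ = \ m_i-\lambda_i m_0-T_C\,q_i,\qquad 1\le i\le c,
$$
with $\lambda_i\in\KK^*$ and polynomials $q_i$ of degree $D-C$. For any such choice, the $g_{D,i}$ minimally generate the ideal of relations.
\end{enumerate}
\end{theorem}

For the excluded surfaces, $R$ is generated in the degrees with $\delta=1$ and its relations are generated in the degrees with $\delta=2$, see~\cite{BP,LV,TVV1}. We deduce Theorem~\ref{thm:main} from the following statement, whose proof occupies Sections~\ref{sec:long} to~\ref{sec:degone}.

\begin{theorem}
\label{thm:ample}
For $X$ as in Theorem~\ref{thm:main}, a minimal homogeneous presentation of $R$ has neither a generator nor a relation of ample degree.
\end{theorem}

We use two known results. First, if $-K$ is big and $\varrho(X)\ge3$, then $R$ is finitely generated and the effective cone is spanned by finitely many negative curves; see~\cite[Theorems~2.1 and~2.9]{TVV2} and~\cite[Proposition~1.1]{AL}. Second, if $-K$ is effective, then every nef class $G$ with $\delta(G)\ge2$ is base point free and has $h^1(G)=0$; this is Harbourne's theorem~\cite[Theorem~III.1]{Ha}.

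\begin{lemma}
\label{lem:basic}
Consider Setting~\ref{set:main}.
\begin{enumerate}
\item[(i)] A nonzero nef class $G$ has $h^0(G)\ge 2$. If $G$ is ample, then $K+G$ is nef, hence effective.
\item[(ii)] There is a conic bundle with fiber class $F$ such that $-K-F$ is effective, or $X$ is weak del Pezzo of degree one, or $X$ is del Pezzo of degree two.
\item[(iii)] Nef classes have no fixed components. They are base point free, except for $-K$ on a weak del Pezzo surface of degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~(i) follows from Riemann--Roch, as $\delta(G)>0$, and from the inequality $K\cdot C\ge-1$ for negative curves. Riemann--Roch also gives, for $G\neq0$ nef,
\begin{equation}
\label{eq:adjoint}
h^0(K+G)=0 \quad\Longrightarrow\quad 0\le G^2\le\delta(G)-2 .
\end{equation}

Outside the last two cases of~(ii), there is a curve $W$ with $h^0(-K-W)\ge2$. Indeed, take a fixed curve of $|-K|$ if $-K$ is not nef, and otherwise a $(-1)$-curve if $K^2\ge3$ or a $(-2)$-curve if $K^2=2$. So there are nef classes $G\ne0$ with $-K-G$ effective and nonzero. Take one of least degree with respect to an ample class. It satisfies~\eqref{eq:adjoint} and is not ample by~(i); say $G\cdot C=0$. If $G^2>0$, then $h^0(G)\ge3$, and the moving part of $|G-C|$ contradicts minimality. Hence $G^2=0$, and by Harbourne's theorem $G$ is a multiple of the fiber class of a conic bundle.

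In the first case of~(ii), a nef class $G\ne 0$ with $\delta(G)\le1$ would have $G\cdot F\le1$ and thus $h^0(K+G)=0$, contradicting~\eqref{eq:adjoint}. On a weak del Pezzo surface, such a class equals $-K$ by the Hodge index theorem, and $|-K|$ has no fixed component. Now~(iii) follows from Harbourne's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:ample}]
Minimal homogeneous generators are prime. So those of non-nef degree are exactly the sections of the negative curves. By Theorem~\ref{thm:ample}, the degree of any other generator is orthogonal to a negative curve.

Fix a negative curve $C$ and consider the domain $\bar R:=R/\bangle{x_C}$; restriction to an orthogonal curve is used to exclude generators also in~\cite{AP}. If $G\cdot C=0$, then $\bar R_G\subseteq H^0(C,\OO_C(G))$ has dimension at most one. It is nonzero if and only if $|G|$ has a member disjoint from $C$. By Lemma~\ref{lem:basic}~(iii), this means $G\in M_C$. Hence a degree $G\in C^\perp$ carries one generator if $G\in\mathcal B_C$ and none otherwise, and any section not divisible by $x_C$ can serve as this generator. This proves~(i) and shows $\mathcal B\cap C^\perp=\mathcal B_C$.

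Let $J$ be the ideal of relations and $\mm$ the ideal generated by the variables. Since $J\cap\bangle{T_C}=T_CJ$, setting $T_C=0$ identifies $J/\mm J$ with $\bar J/\mm\bar J$, where $\bar J$ is the ideal of relations of $\bar R$. All remaining variables satisfy $w\cdot C\ge0$. So $(J/\mm J)_D=0$ if $D\cdot C<0$. If $D\cdot C=0$, then only variables with $w\in\mathcal B_C$ occur in degree $D$, and any two monomials $m,m'$ of this degree satisfy a unique relation $m-\lambda m'\in\bar J$ with $\lambda\ne0$. These binomials span $\bar J_D$, and those given by the edges of $\mathcal G(D,C)$ span $(\mm\bar J)_D$. Thus the $g_{D,i}$ exist and form a basis of $(J/\mm J)_D$. Finally, a nef class lying in no $M_C$ is ample and carries no relation by Theorem~\ref{thm:ample}.
\end{proof}

On an iterated blow up of $\FF_a$, each $R_G$ is a space of forms with assigned multiplicities. So the last two steps below are linear algebra.

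\begin{algorithm}[SurfaceCox]
{\em Input: } a surface as in Theorem~\ref{thm:main}, given as an iterated blow up of $\FF_a$, and the classes of its negative curves.
\begin{itemize}
\item Compute the Hilbert basis and a minimal Markov basis of each $M_C$.
\item For each nef $w\in\mathcal B$, fix $C$ with $w\in\mathcal B_C$ and pick $f_w\in R_w\setminus x_CR_{w-C}$.
\item For each degree $D$ occurring in a Markov basis, solve for the $\lambda_i$ and $q_i$.
\end{itemize}
{\em Output: } the generators $x_C$, $f_w$ and the relations $g_{D,i}$ of a minimal presentation.
\end{algorithm}

\begin{remark}
By~\cite[Proposition~2.2]{HKL}, contracting curves amounts to setting their variables equal to one. So we also obtain presentations for all normal projective surfaces with a resolution as in Setting~\ref{set:main}, for instance for the Gorenstein log del Pezzo surfaces of any Picard number.
\end{remark}

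\begin{example}
\label{ex:ten}
The condition $h^0(-K)\ge2$ cannot be dropped. Let $Y$ be a del Pezzo surface of degree one with a nodal anticanonical curve. Blow up the node to obtain $X$, with exceptional curve $L$ and strict transform $Q$. Then $\varrho(X)=10$, and $-K=Q+L$ is big because $Q+2L=-K_Y$ is. Fix a $(-1)$-curve $E\subseteq Y$ and set $D:=-2K_Y+E-L$. We have $D\cdot L=D\cdot Q=1$. Any other negative curve $\Gamma$ is a $(-1)$-curve of $Y$, or satisfies $\Gamma\cdot L=1$ and $-K_Y\cdot\Gamma=2$. Hence $D$ is ample, and $h^0(D)=5$ by Harbourne's theorem.

For each of the $126$ curves $E'\subseteq Y$ with $E'^2=-1$ and $E\cdot E'=1$, the class $-2K_Y+E-E'$ defines a conic bundle. Its fiber through the node is irreducible, as no $(-1)$-curve contains the node. So $D-E'$ is a $(-1)$-curve. We obtain $126$ quadratic monomials in $R_D$ and thus at least $121$ minimal relations of ample degree.
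\end{example}

\section{Long anticanonical divisors}
\label{sec:long}

We first fix the framework for the proof of Theorem~\ref{thm:ample}. It is a variant of the capturing technique of~\cite{LV,TVV1}.

\begin{setting}
\label{set:capture}
Fix a class $D\ne0$ and write $G\prec D$ if $D-G$ is effective and nonzero. Let $R'$ be the algebra defined by the minimal generators and relations of $R$ of degrees $\prec D$. Then $R'_G=R_G$ for $G\prec D$. The cokernel and the kernel of $R'_D\to R_D$ count the minimal generators and the minimal relations of degree $D$. The space $R'_D$ is spanned by the products $x_\Delta=\prod x_{C_i}$, where $\Delta=\sum C_i\in|D|$ is a sum of at least two curves.

For an effective divisor $A\ne0$ whose class is not $D$, put $V_A:=x_AR'_{D-A}\subseteq R'_D$; this is zero if $D-A$ is not effective. Suppose that a subspace $V\subseteq R'_D$ mapping injectively to $R_D$ has been chosen. Call $A$ {\em captured\/} if $V_A\subseteq V$, and let $I\subseteq R$ be the ideal generated by the sections of the captured divisors. Then:
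\begin{itemize}
\item $A$ is captured if $R_{D-A}\subseteq I$;
\item $x_\Delta\in V$ if $x_G\in I$ for some divisor $0<G<\Delta$.
\end{itemize}
If $R_D\subseteq I$, there is no generator of degree $D$. If all $x_\Delta$ lie in $V$, there is no minimal relation of degree $D$.
\end{setting}

We call a class $G$ {\em complete on\/} a curve $C$ if $R_G\to H^0(C,\OO_C(G))$ is surjective.

\begin{lemma}
\label{lem:koszul}
Let $A,B$ be nonzero effective divisors.
\begin{enumerate}
\item[(i)] Suppose $A\cap B=\emptyset$. Then $V_A+V_B$ injects into $R_D$. If $H^1(G-A-B)=0$, then $R_G\subseteq\bangle{x_A,x_B}$.
\item[(ii)] Let $C$ be a smooth curve contained in neither $A$ nor $B$, with $A\cap B\cap C=\emptyset$. If $D-A-B$ is complete on $C$, then $V_A+V_B+V_C$ injects into $R_D$. If $G-A$ and $G-B$ are complete on $C$ and $H^1(C,\OO_C(G-A-B))=0$, then $R_G\subseteq\bangle{x_A,x_B,x_C}$.
\end{enumerate}
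\end{lemma}

\begin{proof}
The inclusions follow from the Koszul sequence of $x_A,x_B$ on $X$ and on $C$, respectively. If $x_Af+x_Bg=0$ in $R_D$, then $f=x_Bh$ and $g=-x_Ah$. These identities hold in $R'$, and so does the given relation. If $x_Af+x_Bg+x_Ck=0$ in~(ii), then we find such an $h$ on $C$ and lift it to $R$. This gives $f=x_Bh+x_Cf'$, $g=-x_Ah+x_Cg'$ and $k=-x_Af'-x_Bg'$, and we conclude as before.
\end{proof}

Let $X$ be as in Setting~\ref{set:main} and $Z\in|-K|$. Then $Z$ is connected. For $0<A<Z$ we have $h^1(\OO_A)=h^0(K+A)=0$, and therefore
$$
\chi(A) \ := \ \chi(\OO_A) \ = \ \tfrac12\,A\cdot(Z-A) \ = \ h^0(\OO_A) \ \ge \ 1 .
$$
Moreover, $\chi(A+B)=\chi(A)+\chi(B)-A\cdot B$. So, if $Z=U+W+W'$ with nonzero effective summands, then
\begin{equation}
\label{eq:chi}
W\cdot W' \ = \ \chi(W)+\chi(W')-\chi(U).
\end{equation}
If $Z$ is not reduced, its support is a normal crossing tree of smooth rational curves. If $Z$ is reduced with at least four components, it is a cycle. We call $Z$ {\em long\/} in the following two cases: it is reduced with at least five components; or it is not reduced, has at least three components, and its tree is not a star with three or more leaves.

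\begin{proposition}
\label{prop:long}
Theorem~\ref{thm:ample} holds if $X$ has a long anticanonical divisor.
\end{proposition}

\begin{lemma}
\label{lem:vanish}
Let $A,B$ be distinct components of $Z\in|-K|$.
\begin{enumerate}
\item[(i)] If $A\cdot B=1$ and $G$ is base point free with $G\cdot(Z-A-B)>0$, then $H^1(G-A-B)=0$.
\item[(ii)] Let $A\cdot B=0$. Let $G$ be base point free, or a connected reduced divisor with no component in $Z$. If every chain of components of $Z$ from $A$ to $B$ has an inner member $L$ with $G\cdot L>0$, then $R_G\subseteq\bangle{x_A,x_B}$.
\item[(iii)] Let $C$ be a third component and let $G$ be ample. Then $H^1(G-A-B-C)=0$, unless $A,B,C$ are pairwise disjoint and meet a common component of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be $A+B$ in~(i) and~(ii), and $A+B+C$ in~(iii). Note that in~(iii) we have $\delta(G)\ge3$, so $G$ is base point free. Replace a base point free class by a general member, which is a curve or a sum of $k$ fibers of a conic bundle. In~(ii) we may assume $k=1$, because $R_{kF}$ is spanned by products of elements of $R_F$.

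By Serre duality and Ramanujam's lemma~\cite[Section~II.12]{BHPV}, $H^1(G-U)$ vanishes if $G+Z-U$ is numerically connected. Split this divisor into nonzero parts $G_1+W$ and $G_2+W'$, where $G_1+G_2=G$ and $W+W'=Z-U$. We have to show that
$$
\nu \ := \ G_1\cdot G_2+G_1\cdot W'+G_2\cdot W+W\cdot W'
$$
is positive. The first three terms are nonnegative.

In~(i) we have $\chi(U)=1$. If $W,W'\ne0$, then $\nu>0$ by~\eqref{eq:chi}. If, say, $W=0$, then $G_1\cdot W'>0$.

In~(ii) we have $\chi(U)=2$, so $W\cdot W'\ge0$. Suppose $\nu=0$. As $G$ is connected, we may assume $G_1=0$, and then $G\cdot W=0$. The hypothesis excludes $W'=0$. So~\eqref{eq:chi} gives $\chi(W)=1$. Thus $W$ is connected and $W\cdot U=2$. Since $W\cdot A=2-\chi(W+A)\le1$, and likewise for $B$, the divisor $W$ meets both $A$ and $B$. This contradicts the hypothesis.

In~(iii), $G$ is a curve and we may assume $G_1=0$. By~\eqref{eq:chi}, $\nu\le0$ forces $\chi(U)=3$, $\chi(W)=1$, $W\cdot W'=-1$ and $G\cdot W=1$. So $A,B,C$ are pairwise disjoint and $W$ is a curve with $W\cdot U=3$. As before, it meets each of them once.
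\end{proof}

\begin{lemma}
\label{lem:split}
Let $D$ be ample. Suppose that all components of $Z\in|-K|$ are captured, that two of them are disjoint, and that $x_\Delta\notin V$. Then $\Delta$ is reduced and has no component in $Z$. Write $\Delta=G+G'$ with $G,G'$ nonzero and connected. Then any two disjoint components of $Z$ are joined by a chain in $Z$ whose inner members miss $G$, and by one whose inner members miss $G'$. No curve misses both $G$ and $G'$.
\end{lemma}

\begin{proof}
No component of $\Delta$ is captured. The divisor $\Delta_{\rm red}$ is connected and meets every curve, so its section lies in $I$ by Lemma~\ref{lem:vanish}~(ii). Hence $\Delta=\Delta_{\rm red}$. Removing an end of a spanning tree shows that a splitting exists. For any splitting we have $x_G,x_{G'}\notin I$, and Lemma~\ref{lem:vanish}~(ii) provides the chains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
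Let $D$ be ample and $Z$ long. There are disjoint components $A,B$ such that no component meeting both of them meets a third one. Put $V:=V_A+V_B$. By Lemmas~\ref{lem:koszul} and~\ref{lem:vanish}, we have $R_D\subseteq I$ and all components of $Z$ are captured. Suppose $x_\Delta\notin V$ and apply Lemma~\ref{lem:split}. In a tree, the chain joining $A$ and $B$ is unique, which gives a contradiction.

So $Z$ is a cycle $Z_1,\ldots,Z_n$ with $n\ge5$. The curves $Z_{i-1}$ and $Z_{i+2}$ are disjoint. Hence one of $G,G'$ misses $Z_i$ and $Z_{i+1}$, and the other one misses $Z_{i+3}$. Since no curve misses both, the first role is played by the same divisor for all $i$. Then both miss $Z_{i+3}$, a contradiction.
\end{proof}

\begin{example}
\label{ex:A8}
We compute the Cox ring of the weak del Pezzo surface of type $A_8$, which was out of reach in~\cite[Remark~4.4]{HKL}. Start with the resolved toric cubic surface. It has rays $v_0,\ldots,v_8$, boundary curves $Z_0,\ldots,Z_8$ with $(-1)$-curves $Z_0,Z_3,Z_6$, and Cox coordinates $t_0,\ldots,t_8$. A prime denotes the symmetry $t_i\leftrightarrow t_{9-i}$ fixing $t_0$. Put $b:=t_3^3t_4^2t_5$. Blow up the point of $Z_3$ where $t_0^3t_1^2t_2t_8+b't_7$ vanishes and its mirror image on $Z_6$. Let $x,x'$ be the sections of the exceptional curves $E,E'$, and keep the names $Z_i,t_i$ for the strict transforms. We claim that $R$ has the $16$ minimal generators $t_0,\ldots,t_8,x,x',y,y',p,p'$ and $z=z'$, and that the following equations and their mirror images are its $14$ minimal relations:
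\begin{align*}
xy&=t_0^3t_1^2t_2t_8+b't_7x'^3, & x'z&=t_7t_8y+bt_1t_2^2x^2,\\
x'p&=t_7y^2+bt_0^3t_1^3t_2^3x, & yz&=t_8p+bb't_1t_2^2t_7xx'^2,\\
xp&=t_0^3t_1^2t_2z+b't_7^2x'^2y, & y'p&=t_0^3t_1z^2+bb'^2t_2t_7^3xx'^4,\\
yy'&=t_0^3t_1t_8z+bb't_2t_7x^2x'^2,
\end{align*}
$$
pp' \ = \ t_0^3z^3-bb't_0^3t_1t_2^2t_7^2t_8xx'z+(bb')^2(t_2t_7xx')^3 .
$$
The first three equations define $y,z,p$, and the others follow by substitution. We have $y\in R$ by the choice of the point. Each of $z,p$ has two expressions with coprime denominators, so they lie in $R$ as well.

A class $G$ is determined by its degrees on the $Z_i$ and by $(n,n'):=(G\cdot E,G\cdot E')$, subject to $\sum(G\cdot Z_i)v_i=-nv_3-n'v_6$. Let $G$ be a curve other than $Z_i,E,E'$ with $x_G\notin\bangle{t_0,\ldots,t_8}$. By Lemma~\ref{lem:vanish}~(ii), it meets at most two of the $Z_i$, and these are adjacent. The fan cuts the $(n,n')$-quadrant into regular cones along $(1,0)$, $(2,1)$, $(1,1)$, $(1,2)$, $(0,1)$, which belong to $y,p,z,p',y'$. So $G$ is the degree of a monomial in these five sections. They have degree zero on $Z_4$ and are not divisible by $t_4$. Hence $x_G$ is a multiple of that monomial modulo $t_4$, and the $16$ sections generate $R$.

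Order the sections $x,x',y,p,z,p',y'$ cyclically. The relations reduce any polynomial to a $\KK[t_0,\ldots,t_8]$-combination of monomials in two neighbors. As Laurent polynomials in $x,x'$, these monomials have distinct lowest exponents, so they are independent. This proves the presentation. It is minimal because the relations have no linear terms and independent quadratic terms.
\end{example}

\section{Conic bundles}
\label{sec:conic}

In this section, $X$ is as in Setting~\ref{set:main} and has a conic bundle with fiber class $F$ such that $-K-F$ is effective. All nef classes are then base point free.

\begin{proposition}
\label{prop:conic}
Theorem~\ref{thm:ample} holds for such a surface $X$.
\end{proposition}

Put $n:=\varrho(X)-2$. Choose $Y\in|-K-F|$ with the largest number of components, counted with multiplicity. We have $Y\cdot F=2$ and $Y^2=4-n$, and $Y$ is connected since $\chi(Y)=1$. Every component $C$ of $Y$ is negative. Otherwise, by Lemma~\ref{lem:basic}~(i), it would move and be orthogonal to a negative curve, so $|C|$ would have a reducible member.

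\begin{lemma}
\label{lem:short}
If $X$ has no long anticanonical divisor, then one of the following holds.
\begin{enumerate}
\item[(i)] $Y=S_1+S_2$ is a sum of two sections, there are $n\ge4$ reducible fibers $E_i+E_i'$, and each $S_1,E_i,E_i',S_2$ is an anticanonical cycle.
\item[(ii)] $Y=Q$ is a smooth rational curve, $n\ge5$, and there are at least two reducible fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Y$ has a vertical component, and let $Z$ be the sum of $Y$ and a general fiber. If $Z$ is not reduced, then its support is a tree, so the horizontal part of $Y$ is $2S$ for a section $S$. As $Z$ is not long, it is a star with center $S$, and $Y$ has components meeting $S$ in two different fibers. Then $Y$ plus a reducible fiber contains a chain of four curves and is long.

If $Z$ is reduced, it is a cycle of four curves: the fiber, two disjoint sections $S_1,S_2$, and a component $C$ of a reducible fiber. Adding $Y$ to another reducible fiber would give a long cycle. So there is no other one, and $S_1-S_2$ is orthogonal to all vertical curves. It is then a multiple of $F$, contradicting $(S_1-S_2)^2<0$.

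Hence $Y$ is horizontal. It is reduced, because $Y\cdot E=1$ for a vertical $(-1)$-curve $E$. If $Y=S_1+S_2$, then $S_1\cdot S_2=1$ and $Y^2\le0$. For any fiber $F_0$ we have $\chi(Y+(F_0)_{\rm red})=0$, so $F_0$ is reduced. This gives~(i).

If $Y=Q$ is a curve, then $Q^2<0$ gives $n\ge5$. A vertical curve $C$ has $\delta(C)=Q\cdot C$. So the vertical negative curves are $(-1)$-curves meeting $Q$ once and $(-2)$-curves missing $Q$. Suppose that $F_0$ is the only reducible fiber. It has $n+1\ge6$ components, so $Q+F_0$ is a non-reduced star. Here $Q$ is a leaf, and the center is a vertical $(-1)$-curve. But a $(-1)$-curve meets at most two other components of its fiber, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conic}]
Let $D$ be ample. By Proposition~\ref{prop:long}, we may assume that Lemma~\ref{lem:short} applies. A horizontal negative curve $\Gamma\not\subseteq Y$ has $1\ge\delta(\Gamma)=F\cdot\Gamma+Y\cdot\Gamma$, so it is a $(-1)$-curve, a section, and disjoint from $Y$. Thus a vertical $(-1)$-curve $E$ meets every other negative curve at most once, and $D-E$ is nef.

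{\em The case $Y=S_1+S_2$.} Put $V:=V_{S_1}+V_{E_1'}$ and apply Lemma~\ref{lem:vanish} to the cycle $S_1,E_1,E_1',S_2$. It shows that $R_D\subseteq I$ and that $S_2,E_1$ are captured. For $i>1$ it gives
$$
R_{D-E_i}\subseteq\bangle{x_{S_1},x_{E_1'}},\qquad R_{D-E_i'}\subseteq\bangle{x_{S_2},x_{E_1}} .
$$
So all $E_i,E_i'$ are captured, and $R_F\subseteq I$. Suppose $x_\Delta\notin V$. Apply Lemma~\ref{lem:split} to all the cycles, with one splitting $\Delta=G+G'$. We may assume that $G$ misses $S_2$ and $G'$ misses all $E_i$. As $x_{G'}\notin I$, the divisor $G'$ is not a fiber and thus meets all $E_i'$. Hence $G'$ misses $S_1$. The class $S_1-S_2+\sum E_i$ is therefore positive on $G$ and negative on $G'$. But it is orthogonal to all vertical curves and hence a multiple of $F$, a contradiction.

{\em The case $Y=Q$.} Let $G$ be nef and $E$ a vertical $(-1)$-curve. Lemma~\ref{lem:vanish}~(i), applied to $Q$ plus the fiber containing $E$, shows
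\begin{equation}
\label{eq:complete}
G\cdot(F-E)>0\quad\Longrightarrow\quad G-E\text{ is complete on }Q .
\end{equation}
If this applies to curves $E_1,E_2$ in different fibers and $G\cdot Q>0$, then Lemma~\ref{lem:koszul} gives
\begin{equation}
\label{eq:three}
R_G\ \subseteq\ \bangle{x_Q,x_{E_1},x_{E_2}} .
\end{equation}
A reducible fiber contains two $(-1)$-curves, or one with multiplicity two. So suitable $E_1,E_2$ exist whenever $G\cdot F>0$.

It now suffices to find $V$ such that $Q$ and all vertical $(-1)$-curves are captured. Indeed, then $R_F\subseteq I$, and by~\eqref{eq:three} the ideal $I$ contains $R_D$ and the section of every curve meeting $Q$. Each $\Delta$ has a component meeting $Q$. We distinguish three situations.

Suppose that there is a vertical $(-2)$-curve $\Theta$, lying in the fiber $F_0$. Put $V:=V_Q+V_\Theta$ and $Z:=Q+F_0$. The $(-1)$-curves in $F_0$ are captured by Lemma~\ref{lem:vanish}~(iii). Any other vertical $(-1)$-curve $E$ is captured by Lemma~\ref{lem:vanish}~(ii), since $D-E$ is nef and positive on all components of $F_0$.

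From now on, the reducible fibers are $E_i+E_i'$, where $1\le i\le n$. Suppose $D\cdot Q\ge2$. For vertical $(-1)$-curves $E\ne E_i$ we have $(D-E)\cdot E_i'>0$. By~\eqref{eq:complete} and Lemma~\ref{lem:koszul} we may take $V:=V_Q+V_{E_1}+V_{E_2}$. Then~\eqref{eq:three} with $G=D-E$ captures every other $E$.

Finally, suppose $D\cdot Q=1$. Consider the classes $\sigma$ with $\sigma^2=-1$ and $\delta(\sigma)=\sigma\cdot F=1$. They exist, since $X$ contracts over $\PP_1$ to some $\FF_a$ with $a$ odd. They are effective and orthogonal to $Q$, whereas all vertical curves meet $Q$; so they are $(-1)$-curves. Call $\sigma$ {\em minimal\/} if $s:=D\cdot\sigma$ is as small as possible.

We claim that $D-\sigma$ is nef for minimal $\sigma$. Only the sections $\tau\ne\sigma$ with $\tau^2=-1$ need to be checked. Name the components such that $\sigma$ meets all $E_i$. Put $k:=D\cdot F\ge2$ and $\mu_i:=D\cdot E_i'$. Contracting the $E_i'$ leads to $\FF_1$ and shows
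$$
Q=2\sigma+2F-\sum_{i=1}^n E_i',\qquad \tau=\sigma+tF-\sum_{i\in T}E_i',\quad |T|=2t .
$$
So $\sum\mu_i=2s+2k-1$ and $D\cdot\tau\ge(t-2)k-s+1$. Adding $D\cdot\tau\ge s$ gives $2D\cdot\tau\ge2t-3$ for $t\ge2$. Hence $D\cdot\tau\ge t-1=\sigma\cdot\tau$ in all cases, which proves the claim.

Fix a minimal $\sigma$ and put $V:=V_Q+V_\sigma$. If $(D-\sigma)\cdot(F-E)>0$, then by~\eqref{eq:complete} some element of $R_{D-\sigma-E}$ has no zero on $Q$. So $R_{D-E}\subseteq\bangle{x_Q,x_\sigma}$, and $E$ is captured. This applies to all $E_i$, and to $E_i'$ unless $\mu_i=k-1$. In the latter case, pick $j\ne i$ and set $\sigma':=\sigma+F-E_i'-E_j'$. Then $D\cdot\sigma'=s+1-\mu_j\le s$, so $\sigma'$ is minimal too. It meets the captured curves $E_l$ with $l\ne i,j$. Thus~\eqref{eq:three} with $G=D-\sigma'$ captures $\sigma'$. Since $\sigma'$ meets $E_i'$, the argument just given, with $\sigma'$ in place of $\sigma$, captures $E_i'$.
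\end{proof}

\section{Weak del Pezzo surfaces of degree one}
\label{sec:degone}

\begin{proposition}
\label{prop:degone}
Theorem~\ref{thm:ample} holds if $X$ is a weak del Pezzo surface of degree one containing a $(-2)$-curve.
\end{proposition}

We refer to~\cite[Chapter~8]{Do} for the classical facts used here. The $(-2)$-curves are the simple roots of a root system $\Phi$ in the lattice $K^\perp$ of type $E_8$. A chain of four $(-2)$-curves is contained in a member of the pencil $|-K|$, and this member is long. By Proposition~\ref{prop:long}, we may assume that there is no such chain. Then the components of $\Phi$ have type $A_1$, $A_2$, $A_3$ or $D_4$. So $\Phi$ has at most $24$ positive roots and no subsystem of type $A_4$.

Fix a smooth curve $Z\in|-K|$. It has genus one and misses the $(-2)$-curves; {\em complete\/} will mean complete on $Z$. A class $e$ is {\em exceptional\/} if $e^2=-1$ and $\delta(e)=1$, or equivalently if $e+K$ is a root of $K^\perp$. Distinct exceptional classes intersect nonnegatively. Define $p_e\in Z$ by $\OO_Z(e)=\OO_Z(p_e)$. Let $P$ be the cone of classes that are nonnegative on all exceptional classes; it is the nef cone of a del Pezzo surface of degree one.

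\begin{lemma}
\label{lem:elliptic}
Let $e,e'$ be exceptional classes.
\begin{enumerate}
\item[(i)] The class $e$ is complete. A class $G\in P$ is effective and has no $(-1)$-curve as a fixed component. It is complete if $G^2>0$ or $\delta(G)=2$.
\item[(ii)] If $e\cdot e'=0$ and $p_e=p_{e'}$, then $e-e'\in\Phi$.
\item[(iii)] If $G+K\in P$ and $G\cdot e<\delta(G)$, then $G-e$ lies in $P$ and is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $e$ is effective, and in a member containing $Z$ we can replace $Z$ with another anticanonical curve. So $e$ is complete. Reflecting $G\in P$ repeatedly in $(-2)$-curves on which it is negative, we write $G$ as a nef class $G'$ plus a sum of $(-2)$-curves. If $G^2>0$ or $\delta(G)=2$, then $G'$ is big or the fiber class of a conic bundle. So $H^1(K+G')=0$, and~(i) follows.

In~(ii), the root $\beta:=e-e'$ has $H^1(Z,\OO_Z(\beta))\ne0$. Hence $h^1(\beta)=h^0(\beta)$ or $h^2(K+\beta)=h^0(-\beta)$ is positive, and $\pm\beta$ is a sum of $(-2)$-curves.

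In~(iii), put $N:=G+K$ and $\theta:=-K-e$. Then $h:=N\cdot\theta=\delta(G)-G\cdot e\ge1$. So $G-e=N+\theta$ lies between $N$ and its reflection $N+h\theta$, and hence in $P$. Its square $N^2+2h-2$ vanishes only if $N^2=0$ and $h=1$. In that case $N$ is primitive and isotropic, which gives $\delta(G-e)=\delta(N)=2$.
\end{proof}

We represent each exceptional class $e$ by a divisor meeting $Z$ only at $p_e$.

\begin{lemma}
\label{lem:pair}
Let $N\in P$ with $N^2>0$ be orthogonal to a $(-1)$-curve $E$, and assume $N\ne -K+E$. Then $\delta(N)\ge3$, and there is an exceptional class $e$ with $p_e\ne p_E$ such that $N-c\in P$ and $N\cdot c\le\delta(N)-2$ for both $c=e$ and $c=E$.
\end{lemma}

\begin{proof}
Using the Weyl group, choose a standard basis $H,e_1,\ldots,e_8$ of $\Cl(X)$ with $e_8=E$ such that $N=dH-\sum m_ie_i$ satisfies $m_1\ge\dots\ge m_8=0$ and $d\ge m_1+m_2+m_3$. Then $N$ is a nonnegative integral combination of
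$$
H,\qquad H-e_1,\qquad 2H-e_1-e_2,\qquad \kappa_i:=3H-e_1-\dots-e_i\quad(3\le i\le7).
$$
As $N$ is neither $\kappa_7$ nor a multiple of $H-e_1$, we have $\delta(N)\ge3$. Let $4\le j\le8$. From $\delta(N)=3d-\sum m_i\ge2m_4$ we get $N\cdot e_j\le\delta(N)-2$.

We show $N-e_j\in P$. On a del Pezzo surface of degree one, each listed class $\omega$ other than $H-e_1$ and $\kappa_7$ is the pull back of a very ample class under a contraction, and $e_j$ is mapped to a point or a line. So $\omega-e_j\in P$. If no such $\omega$ occurs in $N$, then $N=\kappa_7+N'$ with a nonzero combination $N'$ of $H-e_1$ and $\kappa_7$. Now $\kappa_7-e_j$ is $-K$ or an exceptional class on which $N'$ is positive, so again $N-e_j\in P$.

Finally, the points of $e_4,\ldots,e_8$ are not all equal, since $\Phi$ contains no $A_4$.
\end{proof}

\begin{lemma}
\label{lem:gens}
A nef, non-ample class $N$ with $\delta(N)\ge2$ carries no generator.
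\end{lemma}

\begin{proof}
It suffices to find a curve $C$ with $N\cdot C=0$ and a non-prime member of $|N|$ not containing $C$, because this member and $x_CR_{N-C}$ span $R_N$. That is clear if $N$ is a sum of two nonzero nef classes. This covers the case that $N$ is positive on all $(-1)$-curves, for then $N+K$ is nef.

So let $N\cdot E=0$ for a $(-1)$-curve $E$. In the situation of Lemma~\ref{lem:pair}, use $N=e+(N-e)$ and Lemma~\ref{lem:elliptic}~(i). There remain $N=-K+E$ and $N=H-e_1$. For these we seek exceptional classes with $e+e^*=N$ and $p_e,p_{e^*}\ne p_E$. In the first case, the $56$ exceptional classes orthogonal to $E$ form $28$ pairs with sum $N$, and at most $24$ of the roots $e-E$ lie in $\Phi$. In the second case, one of the six pairs $e_j,N-e_j$ with $2\le j\le7$ works, since otherwise $\Phi$ would contain $A_6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degone}]
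Let $D$ be ample. Let $m$ be the least degree of $D$ on a $(-1)$-curve, attained at $E$. Then $N:=D+mK$ is nef, orthogonal to $E$, and positive on the $(-2)$-curves. So $N\ne0,-K$, and $\delta:=\delta(D)=m+\delta(N)\ge3$. For an exceptional class $e$, put
$$
h(e)\ :=\ \delta-D\cdot e\ =\ \delta(N)-N\cdot e .
$$
In each of the three cases below, we choose exceptional classes $a,b$ with $p_a\ne p_b$ and $h(a),h(b)\ge1$ such that $D-a-b$ is complete. By Lemmas~\ref{lem:koszul}~(ii) and~\ref{lem:elliptic}~(iii), the space $V:=V_Z+V_a+V_b$ then maps bijectively onto $R_D$.

In particular, there are no generators of ample degree. By Lemma~\ref{lem:gens}, we need only consider divisors $\Delta$ whose components are negative or anticanonical. Let $\Gamma_1,\ldots,\Gamma_r$ be the $(-1)$-curves in $\Delta$, listed with multiplicity; so $r\le\delta$. Summing $\delta\,\delta(C)-D\cdot C$ over the components $C$ of $\Delta$ gives the first inequality in
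\begin{equation}
\label{eq:height}
\sum_{i=1}^r h(\Gamma_i)\ \ge\ \delta^2-D^2\ \ge\ \tfrac12\,h(E)^2\ =\ \tfrac12(\delta-m)^2\ >\ 0 .
\end{equation}
The second is the Cauchy--Schwarz inequality for $D+\delta K$ and $E+K$ in $K^\perp$.

Lemma~\ref{lem:koszul}~(ii) yields the following rule for exceptional classes $c,c',e$.
\begin{itemize}
\item[$(*)$] Let $c,c'$ be captured with $p_c\ne p_{c'}$. If $D-e-c$ and $D-e-c'$ are complete and $D-e-c-c'$ is nontrivial on $Z$, then $e$ is captured.
\end{itemize}
The last condition is automatic for $\delta\ge4$. For $\delta=3$, given two of the points $p_c,p_{c'},p_e$, it excludes one value of the third.

{\em Case 1: $m=1$ and $N=kF$ for the fiber class $F$ of a conic bundle.} There are no vertical $(-2)$-curves, so we have seven reducible fibers. For distinct vertical $(-1)$-curves $C,C'$, the class $D-C-C'$ is the sum of $(k-1)F$ and a class of degree two on $F$ which is $-K$ or exceptional. Hence it is complete. Take $a,b$ in different fibers. Components of two further fibers have distinct points, so~$(*)$ captures one of them, say $c$. Then~$(*)$, applied to $a,b$ or to $a,c$, captures any other vertical $(-1)$-curve. Each $\Delta$ contains such a curve, because it has $\delta\ge3$ components of anticanonical degree one while $D\cdot F=2$.

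{\em Case 2: $m\ge2$ and $N=kF$, or $N^2>0$ and $N\ne-K+E$.} Here $\delta\ge4$. If $m\ge2$, then Lemma~\ref{lem:elliptic}~(iii) for $G=D+K$ shows that $D-e+K\in P$ whenever $h(e)\ge1$. If $N=kF$, take vertical $(-1)$-curves $a,b$ in different fibers; otherwise take the two classes of Lemma~\ref{lem:pair}. In either case, $h(c)\ge2$ and $D-c+K\in P$ for $c=a,b$.

Let $e\ne c$ be exceptional. If $h(e)\ge2$, then $(D-c)\cdot e<\delta(D-c)$, so $D-c-e$ is complete. If $m\ge2$ and $h(e)=1$, the same follows with the roles of $c$ and $e$ exchanged. By~$(*)$, all these classes $e$ are captured. For $m\ge2$ we conclude by~\eqref{eq:height}. For $m=1$ we have $\frac12(\delta-1)^2>\delta$, so~\eqref{eq:height} provides a $\Gamma_i$ with $h(\Gamma_i)\ge2$.

{\em Case 3: $N=-K+E$.} Here $h(e)=1-e\cdot E$. By~\eqref{eq:height}, it suffices to capture $E$ and the $56$ exceptional classes orthogonal to $E$. Call two of the latter {\em adjacent\/} if $e\cdot e'=1$. The classes $D-E-e$, and $D-e-e'$ for adjacent $e,e'$, are sums of $-(m-1)K$ and an exceptional class. So they are complete.

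We have $D\cdot(e-E)=1$ and $D\cdot(e-e')=0$. By Lemma~\ref{lem:elliptic}~(ii), $p_e=p_E$ therefore forces $e-E$ to be a $(-2)$-curve, which happens for at most eight classes $e$. Likewise, orthogonal classes $e,e'$ have distinct points. The neighbors of $e$ form the configuration of the $27$ lines on a cubic surface, so at most three of them share a point. Applying~$(*)$ to $E$ and a neighbor, we see that $e$ is captured as soon as more than $8+3$ of its neighbors are.

Take $a:=E$ and any $b$ among the $56$ classes with $p_b\ne p_E$. By~$(*)$, all but at most three neighbors of $b$ are captured. Each of the $27$ classes orthogonal to $b$ has $16$ neighbors in common with $b$; for $e_6$ and $e_7$ these are one line, ten conics and five cubics. So these $27$ classes are captured. At most four classes remain, and each of them has at least $24$ captured neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
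By Lemma~\ref{lem:basic}~(ii), one of Propositions~\ref{prop:conic} and~\ref{prop:degone} applies.
\end{proof}

\section{Blow ups of Hirzebruch surfaces}
\label{sec:hirz}

Every surface $X$ with $\varrho(X)\ge3$ arises from some $\FF_a$, $a\ge1$, by blowing up points, possibly infinitely near, away from the negative section $S$. Let $F_1,\ldots,F_k$ be the reducible fibers. Each of them is a tree whose {\em root\/} is the component meeting $S$; its other ends are the {\em leaves}. Write $l_C$ for the multiplicity of a component $C$ in its fiber. The numbers $n_C=G\cdot C$ identify the lattice of classes $G\in S^\perp$ with the integral solutions of
$$
\sum_{C\subseteq F_1}l_Cn_C\ =\ \cdots\ =\ \sum_{C\subseteq F_k}l_Cn_C .
$$
Let $\Lambda\subseteq S^\perp$ be the monoid of nonnegative solutions supported on the leaves. For large $a$, the cone of curves and the finite generation of $R$ were studied by Galindo, Monserrat and Moreno-\'Avila~\cite{GMM}. We add the presentation.

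\begin{theorem}
\label{thm:hirz}
Assume that $-K-2S-2F$ is effective, as is the case for $a\ge\varrho(X)-2$.
\begin{enumerate}
\item[(i)] The minimal generators of $R$ correspond to $S$, the components of the $F_i$, the members of the Hilbert basis of $\Lambda$ and, if $k=1$, the class $F$.
\item[(ii)] The ideal of relations is minimally generated by $\max(k-2,0)$ linear dependencies among the monomials $x_{F_i}$ together with the $g_{D,i}$ formed with $C=S$.
\end{enumerate}
The monoids $\Lambda$ and $M_S$ depend only on the rooted trees $F_i$ and the self-intersection numbers of their components, and not on $a$.
\end{theorem}

\begin{proof}
We have $-K=2S+(a+2)F-\sum e_i$, where the $e_i$ are the $\varrho(X)-2$ total exceptional divisors, and each $F-e_i$ is effective. This gives the sufficient condition. Under the assumption, Setting~\ref{set:main} holds, and a horizontal curve $\Gamma\ne S$ has $\delta(\Gamma)\ge2$. So all negative curves other than $S$ are vertical, which proves the last assertion. Moreover, if $G$ is nef, then so is $G-(G\cdot S)F$. Hence $G$ is complete on $S$, and $R_G\subseteq\bangle{x_S,R_F}$ if $G\cdot S>0$.

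The space $R_F$ has dimension two and $|F|$ has $k$ reducible members, which settles the degree $F$. Let $D\ne F$ be nef with $D\cdot S>0$. As $D-2F$ is nef or has negative degree on $S$, it is complete on $S$. So in Setting~\ref{set:capture} we may take $V:=V_S+V_A+V_B$ with two smooth fibers $A,B$. Then all fibers are captured, and $I$ contains $R_D$ and the sections of all nef curves meeting $S$. For the root $C$ of $F_i$, completeness of $D-F$ gives
$$
R_{D-C}\ =\ x_SR_{D-C-S}+x_{F_i-C}R_{D-F},
$$
so $C$ is captured. Thus $D$ carries neither generators nor relations.

By Theorem~\ref{thm:main}, it remains to find the nef members of $\mathcal B_S$. Let $G\in S^\perp$ be nef, with $G\cdot C>0$ for a component $C$ of some $F_i$ that is not a leaf. Let $W$ be the fundamental cycle of a branch at $C$ pointing away from $S$. It is nonpositive on its components and has $\chi(\OO_W)\le1$, see~\cite[Theorem~3]{Ar}. As $K+C+W$ is not effective, $\chi(\OO_{C+W})\ge1$, and so $C\cdot W\le1$. Therefore $G-W$ is nef, and $G\notin\mathcal B_S$. Conversely, a nonzero sum of non-root components is positive on some component that is not a leaf. So all summands in $M_S$ of an element of $\Lambda$ lie in $\Lambda$.
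\end{proof}

\begin{corollary}
The numbers of minimal generators and of minimal relations of $R$ are bounded on the class of all smooth rational surfaces with $\varrho(X)\le9$.
\end{corollary}

\begin{proof}
For $a\ge7$, apply Theorem~\ref{thm:hirz}; only finitely many trees occur. For $a\le6$, only finitely many classes can be those of negative curves. Indeed, this holds for $(-1)$- and $(-2)$-curves because $K^2>0$. Any other negative curve is a component of an anticanonical divisor, so its image in $\FF_a$ has bounded class and bounded multiplicities. Now apply Theorem~\ref{thm:main} and the quadratic presentation of the excluded surfaces.
\end{proof}

\begin{example}
\label{ex:segre}
Let $a\ge k\ge2$ and write the Cox ring of $\FF_a$ as $\KK[t_0,t_1,s,w]$ with $S=V(s)$. Take distinct fibers $V(\ell_1),\ldots,V(\ell_k)$ and forms $L_i\in\KK[t_0,t_1]$ of degree $a$ that are divisible by all $\ell_l$ with $l\ne i$ but not by $\ell_i$. On the $i$-th fiber, blow up $m_i\ge1$ distinct points $w=c_{ij}sL_i$. Theorem~\ref{thm:hirz} applies, since $-K-2S-2F$ is $(a-k)F$ plus the sum of the roots. In $R$ we have $\ell_i=r_i\prod_je_{ij}$, and the minimal generators are $s$, the $r_i$, the $e_{ij}$ and
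$$
y_\alpha\ :=\ \frac{w-s\sum_ic_{i\alpha_i}L_i}{\prod_ie_{i\alpha_i}},\qquad \alpha\in\prod_{i=1}^k\{1,\ldots,m_i\}.
$$
The relations are generated by the linear dependencies among the $\ell_i$ and by
\begin{align*}
y_\alpha e_{i\alpha_i}-y_\beta e_{i\beta_i}&\ =\ \frac{(c_{i\beta_i}-c_{i\alpha_i})\,sL_i}{\prod_{l\ne i}e_{l\alpha_l}},\\
y_\alpha y_\beta-y_{\alpha'}y_{\beta'}&\ =\ \frac{(c_{i\alpha_i}-c_{i\beta_i})\,s^2L_i\sum_{l\ne i}(c_{l\beta_l}-c_{l\alpha_l})L_l}{\prod_le_{l\alpha_l}e_{l\beta_l}} .
\end{align*}
In the first line, $\alpha$ and $\beta$ differ only in the $i$-th entry. In the second, $\alpha',\beta'$ arise from $\alpha,\beta$ by exchanging the $i$-th entries. After substituting $\ell_l=r_l\prod_j e_{lj}$, the right hand sides are polynomials in the generators.

To see this, it suffices to check that the left hand sides connect any two monomials in the $y_\alpha,e_{ij}$ of equal degree. Using the first kind, we arrange that each value $j$ occurs equally often as an $i$-th entry in both monomials. The second kind then rearranges the entries.

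For $(m_1,m_2,m_3)=(2,2,3)$ we obtain surfaces of Picard number nine with $23$ generators and $1+20+24=45$ minimal relations. For $(m_1,m_2)=(2,2)$ with $L_1=\ell_2^a$ and $L_2=\ell_1^a$ we obtain, after rescaling the variables, the five equations of~\cite[Theorem~6.1~(xiv)]{HKL}. So these present the Cox ring for every $a\ge3$.
\end{example}

\end{document}
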